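# The regularity of minimal apolar schemes: a sharp threshold and unboundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a finite scheme of minimal length apolar to a form of degree $d\ge3$. We prove that $Z$ is $d$-regular if its length is at most $\min\{3d+5,\,4d-4\}$. This improves the bound $2d+1$ of Bernardi, Oneto and Taufer, and it is optimal for every $d\ge 9$. We also prove that in each fixed degree $d\ge3$ the regularity of minimal apolar schemes is unbounded, even for schemes supported at one point. This answers both questions of those authors in the negative.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic $0$, let $R=\Bbbk[x_0,\dots,x_n]$ with $n\geq1$, and let $\mathbb P^n=\operatorname{Proj}R$. We regard a nonzero form $F$ of degree $d$ in the dual variables as a functional on $R_d$, by differentiation.

A finite scheme $Z\subset\mathbb P^n$ is *apolar* to $F$ if $F$ vanishes on $I(Z)_d$, or equivalently if $I(Z)\subset\operatorname{Ann}F$. The least length $|Z|$ of such a scheme is the *cactus rank* $\operatorname{cr}F$. An apolar scheme of this length is *minimal* for $F$. An apolar scheme is *irredundant* if no proper subscheme is apolar.

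Let $H_Z$ be the Hilbert function of $Z$. We call $Z$ *$e$-regular* if $H_Z(e)=|Z|$, and write $\operatorname{reg}Z$ for the least such $e$. If a line meets $Z$ in length $m$, then $\operatorname{reg}Z\ge m-1$.

### Previous results

Bernardi, Oneto and Taufer [BOT, §5] give three sufficient conditions for $d$-regularity:

1. $Z$ comes from a generalized additive decomposition with independent supports and small multiplicities.
2. $Z$ is shortest among the apolar schemes whose components have length at most $2$.
3. $Z$ is irredundant, for instance minimal, and $|Z|\le 2d+1$.

The third statement needs a correction for irredundant schemes (Section 7). For minimal schemes it is true, and it is the best length criterion I know of.

They ask whether every minimal scheme is $d$-regular [BOT, Question 1], and whether its regularity is bounded in terms of $d$ alone [BOT, Question 2]. The problem also appears in the list [Ges]. Later work proves uniqueness of the minimal scheme under a regularity hypothesis [BMT] and develops algorithms [BJR, RT]. To my knowledge both questions have remained open.

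### New results

**Theorem A.** *Let $Z$ be minimal for a form of degree $d\ge3$, and put $r=|Z|$. If $r\le\min\{3d+5,\,4d-4\}$, then $Z$ is $d$-regular. For arbitrary $r$,*
$$\operatorname{reg}Z\le\max\{d,\ \lceil r/4\rceil+1,\ \lfloor r/3\rfloor-1\}.$$
*For $d\ge9$ this reads $\operatorname{reg}Z\le\max\{d,\lfloor r/3\rfloor-1\}$.*

In the next two theorems, $L_1,\dots,L_m$ are pairwise non-proportional linear forms in two variables, and $X_i$, $X_{ij}$ are further independent variables. The points $p_i=[L_i]$ are collinear.

**Theorem B.** *Let $d+2\le m\le(3d-2)/2$. Then $F=\sum_{i=1}^m L_i^{d-2}X_i^2$ has cactus rank $3m$, and some minimal scheme contains $p_1,\dots,p_m$. If $m<(3d-2)/2$, then every minimal scheme does.*

For $d\ge6$ we may take $m=d+2$. This gives a minimal scheme of length $3d+6$ that is not $d$-regular. **Thus $3d+5$ is the exact threshold for every $d\ge9$.** We do not determine the exact threshold for $3\le d\le8$.

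**Theorem C.** *Let $d\ge3$.*

*(i) Let $m\ge d+2$ and $N>2m$. Then*
$$F=\sum_{i=1}^m L_i^{d-2}\,(X_{i1}^2+\dots+X_{iN}^2)$$
*has cactus rank $m(N+2)$. Every minimal scheme contains $p_1,\dots,p_m$, and so has regularity at least $m-1$.*

*(ii) For every finite scheme $Y\subset\mathbb P^s$ there are a linear embedding $\mathbb P^s\subset\mathbb P^n$ and a form of degree $d$ all of whose minimal schemes contain $Y$. If $s=1$ and $|Y|\ge d+2$, the form can be chosen so that they all have the same support as $Y$.*

Both questions of [BOT] therefore have a negative answer in every degree $d\geq3$. By (ii), this remains so for schemes supported at one point.

## 2. Preliminaries

Given a finite scheme $Z$, choose a linear form $x$ that vanishes at no point of $Z$, and set $x=1$. Let $A$ be the coordinate algebra of $Z$, and let $V\subset A$ be the image of $R_1$. We use the same letter for a form and its image in $A$. Then $1\in V$ and $\dim V^i=H_Z(i)$.

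The scheme $Z$ is apolar to $F$ exactly when some $\lambda\in A^*$ *represents* $F$, meaning that $F(f)=\lambda(f)$ for all $f\in R_d$. Rank, nondegeneracy and orthogonality for $\lambda$ refer to the bilinear form $(a,b)\mapsto\lambda(ab)$. Its radical is an ideal contained in $\ker\lambda$, so it defines an apolar subscheme. Hence
$$\operatorname{cr}F\le\operatorname{rank}\lambda. \tag{1}$$

In particular, if $Z$ is minimal, every $\lambda$ representing $F$ is nondegenerate. This is the familiar fact that minimal schemes are Gorenstein [BB]. For an ideal $I\subset A$ we then have $I^\perp=\operatorname{Ann}_A I$.

For a closed subscheme $C\subset\mathbb P^n$, we write $I_C\subset A$ for the ideal of $Z\cap C$. A *curve* is a closed subscheme of pure dimension one without embedded points. It may be reducible or nonreduced.

If $\beta$ is a bilinear form and $U_1,U_2$ are subspaces, then
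$$\operatorname{rank}\beta\le\operatorname{rank}(\beta|_{U_1\times U_2})+\operatorname{codim}U_1+\operatorname{codim}U_2. \tag{2}$$

We use the following cases of the theorems of Macaulay and Gotzmann [BH, §§4.2–4.3]. Let $(h_i)$ be the Hilbert function of a polynomial ring modulo a homogeneous ideal $J$, and suppose $h_j\le j$. Then $h_{j+1}\le h_j$. If equality holds and $J$ is generated in degrees $\le j$, then $h_i=h_j$ for all $i\ge j$.

We also use the standard fact that the ideal of an $e$-regular finite scheme is generated in degrees $\le e+1$.

**Lemma 1.** *Let $\lambda\in A^*$ be nondegenerate, and let $E\subset A$ be a subspace with $\lambda(EV^e)=0$. Then either $I_\Lambda E=0$ for some line $\Lambda$, or*
$$\dim EV^j\ge\dim EV^{j-1}+2\qquad\text{for all }1\le j\le e.$$

*Proof.* We may assume $E\neq0$. Put $M=EA$, $G_0=E$, and $G_i=EV^i/EV^{i-1}$ for $i\geq1$. The spaces $EV^i$ increase strictly until they reach $M$. Let $p$ be the last index with $EV^p\ne M$. Since $\lambda|_M\ne0$, we have $p\ge e$.

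If $i\ge1$ and $\dim G_i=1$, then $G_i$ is spanned by some $vg$ with $v\in V$ and $g\in G_{i-1}$. Then $G_{i+1}=Vvg\subset vG_i$ has dimension at most one. So if the stated inequality fails for some $j\le e$, then $\dim G_i=1$ for $j\le i\le p+1$.

Assume this. Let $D_i$ be the subspace of the $A$-module $M^*$ vanishing on $EV^i$. Then $D_p=\Bbbk\phi$ for some $\phi$, and $\dim D_{p-1}=2$. Since $V\phi\subset D_{p-1}$, there is a line $\Lambda$ with $I_\Lambda\phi=0$.

For $0\le i\le p-e$, the space $V^i\phi$ lies in $D_{p-i}$ but not in $D_{p-i+1}$. By induction it equals $D_{p-i}$. Thus $\lambda|_M\in D_e\subset A\phi$, which gives $\lambda(I_\Lambda M)=0$. By nondegeneracy, $I_\Lambda M=0$. ∎

The next lemma places short irregular schemes on curves of low degree. The bound $2e+2$ is known [BGI, Lemma 34], and the use of maximal growth follows [BGM].

**Lemma 2.** *Let $e\ge1$. Let $W$ be a finite scheme that is not $e$-regular and meets every line in length at most $e+1$. Let $Y\subset W$ be minimal by inclusion among the subschemes that are not $e$-regular.*

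*Then $|Y|\ge2e+2$, and the algebra $B$ of $Y$ has a nondegenerate functional $\mu$ vanishing on the image of $R_e$. If moreover $e\ge3$ and $|Y|\le4e-5$, then one of the following holds:*

*(a) $Y$ lies on a plane conic;*

*(b) $|Y|\ge3e$, and $Y$ lies on a curve $C$ of degree $3$ with $h^0(\mathcal O_C(1))\le|Y|-3e+3$.*

*Proof.* In this proof $V$ is the image of $R_1$ in $B$. By the choice of $Y$, every nonzero functional $\mu$ vanishing on $V^e$ is nondegenerate. It follows that $V^e$ has codimension one, since otherwise some such $\mu$ would vanish on a one-dimensional ideal.

Put $h_i=H_Y(i)-H_Y(i-1)$. This is the Hilbert function of $R/(I(Y),x)$, and $h_0=h_{e+1}=1$. The scheme $Y$ does not lie on a line. So Lemma 1 with $E=\Bbbk\cdot1$ gives $h_i\ge2$ for $1\le i\le e$. Hence $|Y|\ge2e+2$.

Now let $e\geq 3$ and $|Y|\le4e-5$. Since $V^2$ and $V^{e-2}$ are orthogonal, $H_Y(2)+H_Y(e-2)\le|Y|$. That is,
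$$h_1+h_2\le h_{e-1}+h_e.$$
If $h_j=2$ for some $2\le j\le e-1$, Macaulay's theorem gives $h_{e-1}=h_e=2$. Then $h_1=h_2=2$, so $H_Y(1)=3$ and $H_Y(2)=5$. This is case (a).

Otherwise $h_j\ge3$ for $2\le j\le e-1$. Then $|Y|\ge3e$, and so $e\ge5$. If $h_j\ge4$ for all $3\le j\le e-2$, then $|Y|\ge4e-4$, which is excluded. So one of these values is $3$, and Macaulay's theorem gives $h_{e-2}=h_{e-1}=3$.

Put $j=e-2\ge3$. Let $\mathfrak c$ be the ideal generated by $I(Y)_{\le j}$, and let $C=V(\mathfrak c)\supset Y$. Bars denote reduction modulo $x$.

*The Hilbert polynomial of $C$.* The algebra $\bar R/\bar{\mathfrak c}$ has dimension $3$ in degree $j$, and at least $h_{j+1}=3$ in degree $j+1$. By Macaulay and Gotzmann, it has dimension $3$ in every degree $\ge j$. So $\bar{\mathfrak c}$ agrees in degrees $\ge j$ with its saturation, which defines a scheme of length $3$. Consequently $\bar R/\bar{\mathfrak c}$ has no socle in degrees $\ge j$, and $\bar{\mathfrak c}$ has Castelnuovo–Mumford regularity at most $j$.

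Let $f_i$ be homogeneous generators of $\mathfrak c$ of degrees $\le j$. The syzygies of the $\bar f_i$ are then generated in degrees $\le j+1$. A syzygy of such a degree gives an identity $\sum a_if_i=xg$, where $g\in I(Y)_{\le j}\subset\mathfrak c$. So it lifts to a syzygy of the $f_i$.

Since all syzygies lift, $x$ is a nonzerodivisor on $R/\mathfrak c$. The Hilbert polynomial of $C$ is therefore
$$P(i)=H_Y(e-1)+3(i-e+1).$$
As $H_Y(e-1)=|Y|-1-h_e\le|Y|-3$, we get $P(1)\le|Y|-3e+3$.

*$C$ is a curve.* A closed associated point would lie in the chart $x\neq0$. It would give a one-dimensional ideal $\Bbbk\sigma$ in $R/(\mathfrak c,x-1)$. For the degree filtration, this ring has associated graded ring $\bar R/\bar{\mathfrak c}$. The leading form of $\sigma$ lies in the socle, so $\deg\sigma<j$. Since $\mathfrak c$ and $I(Y)$ agree in these degrees, $\sigma$ spans a nonzero ideal of $B$ inside $V^e$. This contradicts the nondegeneracy of $\mu$.

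*Sections of $\mathcal O_C(1)$.* A general linear projection $\pi:C\to\mathbb P^1$ is finite and flat of degree $3$. Its fibres have length $3$, so they are $2$-regular. Hence the vector bundle $\pi_*\mathcal O_C(2)$ is globally generated. It follows that $H^1(\mathcal O_C(1))=0$, and $h^0(\mathcal O_C(1))=P(1)$. This is case (b). ∎

## 3. Shortening an apolar scheme along a curve

The main tool for Theorem A is to adjoin a curve to $Z$ and cut a new apolar scheme out of the union. When the curve is all of $\mathbb P^1$, this is Sylvester's argument for binary forms.

In this section and the next, $Z$ is minimal for $F$, $r=|Z|$, and $\lambda$ represents $F$.

**Lemma 3.**

*(a) Let $\Gamma$ be a curve, and let $W\subset Z\cap\Gamma$ be defined by $I_\Gamma+I_\Gamma^\perp$. Suppose a form $q$ of degree $e$ vanishes on $W$ but on no component of $\Gamma_{\rm red}$. If $k\ge e+h^0(\mathcal O_\Gamma(d-k))$, then*
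$$|Z\cap\Gamma|\le k\deg\Gamma.$$
*Such a $q$ always exists with $e=|W|\le\dim I_\Gamma$.*

*(b) Let $C_1,C_2$ be curves such that the product of their ideal sheaves defines a curve $\Gamma$. Let $\rho$ be the rank of $\lambda$ on $I_{C_1}\times I_{C_2}$. If $k\ge\rho+h^0(\mathcal O_\Gamma(d-k))$, then*
$$r\le\rho+k(\deg C_1+\deg C_2).$$

*Proof.* An $A$-module of length $l$ is killed by a product of $l$ linear forms, one for each composition factor. These forms can be chosen to vanish on no component of $\Gamma_{\rm red}$. Also $|W|=\dim(I_\Gamma\cap I_\Gamma^\perp)$. This proves the last sentence of (a).

Let $\Sigma=Z\cup\Gamma$ be the scheme-theoretic union. The sheaf $\mathcal T=\ker(\mathcal O_\Sigma\to\mathcal O_\Gamma)$ has finite length and maps isomorphically onto $I_\Gamma$. Its annihilator $\mathcal N\subset\mathcal O_\Sigma$ is the inverse image of $I_\Gamma^\perp$. So $\mathcal N$ surjects onto the ideal sheaf of $W$ in $\Gamma$. The kernel has finite length, hence no $H^1$. Therefore $q|_\Gamma$ lifts to a section $\tilde q\in H^0(\mathcal N(e))$.

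Choose linear forms $y_0,y_1$ with no common zero on $\Gamma$. For $0\ne h\in\Bbbk[y_0,y_1]_{k-e}$, put $g=\tilde qh$, and let $Z'\subset\Sigma$ be its zero scheme. The section $g$ kills $\mathcal T$ and is a nonzerodivisor on $\Gamma$. This gives exact sequences
$$0\to\mathcal O_\Gamma(d-k)\xrightarrow{\ g\ }\mathcal O_\Sigma(d)\to\mathcal O_{Z'}(d)\to0,$$
$$0\to\mathcal T\to\mathcal O_{Z'}\to\mathcal O_{Z'\cap\Gamma}\to0.$$
In particular $|Z'|=\dim I_\Gamma+k\deg\Gamma$.

Define a functional on $H^0(\mathcal O_\Sigma(d))$ by $\hat\lambda(\sigma)=\lambda\big((\sigma/x^d)|_Z\big)$. The requirement
$$\hat\lambda\big(\tilde qh\cdot H^0(\mathcal O_\Gamma(d-k))\big)=0$$
imposes at most $k-e$ linear conditions on the $k-e+1$ coefficients of $h$. Fix a nonzero solution $h$. By the first sequence, $\hat\lambda$ is the pullback of a functional $\lambda'$ on $H^0(\mathcal O_{Z'}(d))$. So $Z'$ is apolar to $F$. By minimality,
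$$\dim I_\Gamma+|Z\cap\Gamma|=r\le|Z'|,$$
which proves (a).

For (b), the module $I_{C_1}/(I_{C_1}\cap I_{C_2}^\perp)$ has length $\rho$. Choose a product $q$ of $\rho$ linear forms that kills it, as above. Then $q$ kills $I_{C_1}I_{C_2}=I_\Gamma$, so it vanishes on $W$. Construct $Z'$ and $\lambda'$ from this $q$.

Changing $x$ multiplies $\lambda$ by a unit and does not change $\rho$. So we may assume that $x$ also vanishes nowhere on $Z'$. Regard $\lambda$ and $\lambda'$ as functionals on the coordinate ring of $\Sigma\cap\{x\ne0\}$. They agree on $\mathcal T$, which is the product of the ideals of $C_1$ and $C_2$ in that ring. Hence $\lambda'$ also pairs these two ideals with rank $\rho$.

In the algebra of $Z'$, the ideal of $C_i$ has codimension $|Z'\cap C_i|=k\deg C_i$. Now (1) and (2) give
$$r\le\operatorname{rank}\lambda'\le\rho+k(\deg C_1+\deg C_2).\qquad∎$$

**Proposition 4.** *Suppose a line $\Lambda$ meets $Z$ in length $m\ge d+2$. Put $I=I_\Lambda$, and let $\rho$ be the rank of $\lambda$ on $I\times I$. Then*
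$$I^\perp\subset I,\qquad r=2m+\rho,\qquad\rho\ge m.$$
*In particular $r\ge3m$.*

*Proof.* Put $k=m-1$, so that $d-k<0$. If $I^\perp\not\subset I$, the scheme defined by $I+I^\perp$ has length at most $k$. Lemma 3(a) with $\Gamma=\Lambda$ then gives $m\le m-1$. So $I^\perp\subset I$, and $\rho=\dim I-\dim I^\perp=r-2m$.

Let $\Gamma$ be defined by the square of the ideal of $\Lambda$. There is an exact sequence
$$0\to\mathcal O_\Lambda(-1)^{n-1}\to\mathcal O_\Gamma\to\mathcal O_\Lambda\to0.$$
So $\Gamma$ is a curve and $h^0(\mathcal O_\Gamma(d-k))=0$. If $\rho\le m-1$, Lemma 3(b) with $C_1=C_2=\Lambda$ gives $r\le\rho+2m-2$, a contradiction. ∎

## 4. Proof of Theorem A

**Proposition 5.** *Let $d\ge3$ and $r\le4d-4$. If $Z$ is not $d$-regular, then some line meets $Z$ in length at least $d+2$.*

*Proof.* Suppose there is no such line. Take $Y\subset Z$ and $\mu$ as in Lemma 2, with $e=d$.

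If $Y=Z$, then $\lambda-c\mu$ represents $F$ for every $c\in\Bbbk$. For a suitable $c$ it vanishes on a one-dimensional ideal, contradicting (1). So $|Y|\le4d-5$, and one of the two cases of Lemma 2 holds.

*Case 1: $Y$ lies on a curve $C$ of degree $3$ as in Lemma 2(b).* We have
$$\dim I_C+h^0(\mathcal O_C(1))\le(r-|Y|)+(|Y|-3d+3)\le d-1.$$
Lemma 3(a) with $k=d-1$ gives $|Y|\le3d-3$. This contradicts $|Y|\ge3d$.

*Case 2: $Y$ lies on a plane conic $C$.* Put $s=\dim I_C$. Since $|Z\cap C|\ge2d+2$,
$$r\ge s+2d+2,\qquad s\le2d-6. \tag{3}$$
Let $W\subset C$ be defined by $I_C+I_C^\perp$. Then $|W|\le s$.

Suppose first that every line meets $W$ in length at most $d-1$. Since $|W|<2(d-2)+2$, Lemma 2 shows that $W$ is $(d-2)$-regular. So $W$ is cut out by forms of degree $d-1$, and a general such form vanishes on no component of $C_{\rm red}$. As $h^0(\mathcal O_C)=1$, Lemma 3(a) applies with $e=d-1$ and $k=d$. It gives $|Z\cap C|\le2d$, a contradiction.

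So some line $\Lambda$ has $|W\cap\Lambda|\ge d\ge3$. Then $\Lambda\subset C$, and $W\cap\Lambda$ has ideal $I_C^\perp+I_\Lambda$. The orthogonal complement of this ideal is $I_C\cap I_\Lambda^\perp$. The rank of $\lambda$ on $I_C\times I_\Lambda$ is therefore
$$\rho=s-|W\cap\Lambda|\le s-d\le d-6.$$

Choose coordinates in which the plane of $C$ is $z_1=\dots=z_{n-2}=0$. Write $I(\Lambda)=(y,z_1,\dots,z_{n-2})$ and $I(C)=(yy',z_1,\dots,z_{n-2})$. Here $y,y'$ are linear forms in the other three variables, possibly equal.

The product of these ideals is $(y^2y',\,yz_i,\,z_iz_j)$. It defines a scheme $\Gamma$ with an exact sequence
$$0\to\mathcal O_\Lambda(-1)^{n-2}\to\mathcal O_\Gamma\to\mathcal O_{C'}\to0,$$
where $C'$ is the plane cubic $y^2y'=0$. So $\Gamma$ is a curve and $h^0(\mathcal O_\Gamma)=1$. Lemma 3(b) with $k=d$ gives $r\le\rho+3d\le s+2d$. This contradicts (3). ∎

*Proof of Theorem A.* If $r\le4d-4$ and $Z$ is not $d$-regular, Propositions 5 and 4 give $r\ge3(d+2)$. This proves the first assertion.

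For $D\ge d$, let $\tilde F$ be the functional on $R_D$ induced by $\lambda$. Then $Z$ is apolar to $\tilde F$. Since $F(f)=\tilde F(x^{D-d}f)$, every scheme apolar to $\tilde F$ is apolar to $F$. So $Z$ is minimal for $\tilde F$.

By the first assertion, $Z$ is $D$-regular whenever $D\ge d$, $r\le4D-4$ and $r\le3D+5$. The least such $D$ is the stated maximum. For $D\ge9$, the condition $r\le3D+5$ implies $r\le4D-4$. ∎

## 5. Proof of Theorem B

The hypotheses force $d\ge6$. Let $a,b\in R_1$ be dual to the two variables of the $L_i$, and let $u_i$ be dual to $X_i$. Let $\Lambda_0=\{u_1=\dots=u_m=0\}$. Let $\ell_i\in\langle a,b\rangle$ be a nonzero form vanishing at $p_i$.

The scheme of length $3$ with ideal $(\ell_i,\ u_i^3,\ u_j:j\ne i)$ is supported at $p_i$ and is apolar to $L_i^{d-2}X_i^2$. The union of these $m$ schemes is apolar to $F$ and has length $3m$.

**Claim.** *A minimal scheme $Z$ of length $r<m+3d-2$ contains every $p_i$.*

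The Claim implies the theorem. Indeed, $3m\le m+3d-2$. A minimal scheme shorter than $3m$ would therefore contain all the $p_i$, contradicting Proposition 4. So $\operatorname{cr}F=3m$. If $m<(3d-2)/2$, the Claim applies to every minimal scheme.

To prove the Claim, let $E\subset A$ be the image of $(\operatorname{Ann}F)_2$. Then $\lambda(EV^{d-2})=0$. The space $(\operatorname{Ann}F)_2$ contains
$$\ell_iu_i,\qquad u_iu_j\ \ (i\ne j),\qquad\sum c_iu_i^2\ \text{ whenever }\sum c_iL_i^{d-2}=0. \tag{4}$$
It does not contain $u_i^2$.

**Step 1: $I_\Lambda E=0$ for some line $\Lambda$.** Suppose not. In particular $E\ne0$.

*Assume $\dim E\ge2$.* We sort the second derivatives of $F$ by their degree in the $X_i$. Those of degree $0$, $1$ and $2$ span spaces of dimension $d-1$, $m$ and $3$ respectively. Hence $\dim V^2=m+d+2+\dim E$.

The space $EV^{d-4}$ is orthogonal to $V^2$. By Lemma 1 it has dimension at least $2+2(d-4)$. So
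$$r\ge(m+d+4)+(2d-6)=m+3d-2,$$
a contradiction.

*Assume $E=\Bbbk w$.* Since $w$ is not killed by the ideal of a line, $\dim Vw\ge3$. In $A$, write $\ell_iu_i=\alpha_iw$, and $u_iu_j=\beta_{ij}w$ for $i\neq j$. For distinct $i,j,k$ we get
$$\beta_{ij}\ell_iw=\alpha_iu_jw,\qquad\beta_{ij}\ell_jw=\alpha_ju_iw,\qquad\beta_{ij}u_kw=\beta_{ik}u_jw.$$
The forms $\ell_i,\ell_j$ span $\langle a,b\rangle$. So if some $\beta_{ij}\ne0$, then $Vw=\langle u_iw,u_jw\rangle$, which is impossible.

Thus all $\beta_{ij}=0$, and $\alpha_iu_jw=0$ for $i\ne j$. If two of the $\alpha_i$ were nonzero, then $I_{\Lambda_0}w=0$. So after renumbering, $\ell_iu_i=0$ in $A$ for all $i\ge2$.

The linear relations among $L_2^{d-2},\dots,L_m^{d-2}$ form a space of dimension $m-d\ge2$. Since $\dim E=1$, (4) gives a nontrivial relation $\sum_{i\ge2}c_iu_i^2=0$ in $A$.

For $i\ge2$, the element $u_i^2\in A$ is killed by $\ell_i$ and by all $u_j$ with $j\ne i$. So it is supported on the line defined by these forms. These lines are pairwise disjoint. Hence $u_i^2=0$ in $A$ whenever $c_i\ne0$. This contradicts $u_i^2\notin\operatorname{Ann}F$.

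**Step 2: $Z$ contains every $p_i$.** Each $L_i^{d-2}$ lies in the span of the others. So by (4), $E$ contains an element of the form $u_i^2-\sum_{j\ne i}\gamma_ju_j^2$. Multiplying it by $u_i$ shows that $u_i^3\in EA$. Thus $EA$ contains
$$u_i\cdot(\ell_i,\ u_i^2,\ u_j:j\ne i),$$
and the ideal in parentheses vanishes only at $p_i$. For the local factor $A_z$ at a point $z\in Z$, we conclude:

- If $z\ne p_i$, then $u_i\in EA_z$.
- If $z=p_i$, then $u_j\in EA_z$ for all $j\neq i$, and therefore also $u_i^2\in EA_z$.

Let $\Lambda$ be the line from Step 1. Let $u=\sum c_ju_j$ be a linear form vanishing on $\Lambda$, so that $uE=0$. Suppose $c_i\ne0$. Then $uu_i\notin\operatorname{Ann}F$, so $uu_i\ne0$ in some $A_z$.

The first statement above forces $z=p_i$. The second gives $uu_i\in EA_z$, so $EA_z\ne0$. As $I_\Lambda E=0$, this forces $z\in\Lambda$. Hence $p_i\in Z\cap\Lambda$.

Such forms $u$ make up a space of dimension at least $m-2\ge2$. So $\Lambda$ contains at least two of the $p_i$, and $\Lambda=\Lambda_0$. Taking $u=u_i$ now gives $p_i\in Z$ for every $i$. ∎

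## 6. Proof of Theorem C

Both parts use one construction. Let $Y\subset\mathbb P^s$ have length $m$ and lie in the chart $x_0=1$. Let $B$ be its algebra, and let $P$ be the space of linear forms on $\mathbb P^s$. Let $U$ be a finite $B$-module with a nondegenerate symmetric $\Bbbk$-bilinear form satisfying $\langle bu,u'\rangle=\langle u,bu'\rangle$.

Put $R=\operatorname{Sym}(P\oplus U)$, so that $\mathbb P^s\subset\mathbb P^n$ is the zero locus of $U$. Define $F\in R_d^*$ by
$$F(fuu')=\langle f|_Y\,u,u'\rangle\qquad(f\in\operatorname{Sym}^{d-2}P,\ \ u,u'\in U),$$
and by $F=0$ on $\operatorname{Sym}^{d-j}P\otimes\operatorname{Sym}^jU$ for $j\ne2$.

**An upper bound.** Make $B\oplus U\oplus B^*$ a graded $B$-algebra, in degrees $0,1,2$, by setting $uu'=(b\mapsto\langle bu,u'\rangle)$. The image of $R$ in this algebra defines a finite scheme. The functional $(b,u,\phi)\mapsto\phi(1)$ represents $F$. Hence
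$$\operatorname{cr}F\le\dim U+2m. \tag{5}$$

**Constraints on a minimal scheme.** Let $Z$ be minimal for $F$, with $A,\lambda,r$ as before. Choose $x$ vanishing nowhere on $Z\cup Y$. For $v\in R_1$, let $T_v$ be the action of $(v/x)|_Y\in B$ on $U$. Thus $T_x=\mathrm{id}$, and $T_v=0$ for $v\in U$. With the unit $\theta=(x/x_0)^{d-2}|_Y$, we have
$$\lambda(vuu')=F(x^{d-3}vuu')=\langle\theta\,T_v(u),u'\rangle.$$

Taking $v=x$ shows that $U$ embeds in $A$ as a nondegenerate subspace. By (5), its codimension $c$ is at most $2m$. The same formula gives
$$\lambda(vuu')=\lambda(T_v(u)\,u')\qquad(v\in R_1,\ \ u,u'\in U). \tag{6}$$

**Containment in (i).** Take $Y=\{p_1,\dots,p_m\}\subset\mathbb P^1$. Take $U=\bigoplus U_i$, an orthogonal sum of $N$-dimensional spaces, with $B$ acting on $U_i$ by evaluation at $p_i$. In suitable bases, $F$ is the form in (i).

Suppose $p_i\notin Z$. As in the lower bounds of [DT], we use a hyperplane that misses the scheme. A general linear form $v$ vanishing at $p_i$ is a unit of $A$. So $(a,a')\mapsto\lambda(vaa')$ has rank $r=\dim U+c$.

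Since $T_v$ kills $U_i$, (6) shows that this bilinear form has rank at most $\dim U-N$ on $U\times U$. By (2),
$$\dim U+c\le\dim U-N+2c.$$
Thus $N\le c\le2m$, a contradiction. So $Y\subset Z$.

**Containment in (ii).** Let $Y$ be arbitrary. Take $U=(B\oplus B^*)^N$ with $N>16m^2$, and use the form $\langle(b,\phi),(b',\phi')\rangle=\phi(b')+\phi'(b)$ on each summand.

For $u\in U$, the bilinear form $(a,a')\mapsto\lambda(uaa')$ vanishes on $U\times U$ by (6). Its rank is $\dim uA$, so (2) gives $\dim uA\le2c$.

Let $E\subset A$ be spanned by the elements $vu-T_v(u)$ with $v\in R_1$ and $u\in U$. By (6), $E\subset U^\perp$, so $\dim E\le c$. Each of these spanning elements generates an ideal contained in $uA+T_v(u)A$, which has dimension at most $4c$. Therefore
$$\dim EA\le4c^2\le16m^2<N.$$

For a form $f\in R$, put $\bar f=(f/x^{\deg f})|_Y\in B$. By induction on $\deg f$, the product $fu\in A$ is congruent modulo $EA$ to the element $\bar f\cdot u$ of $U$. So $f\in I(Z)$ implies $\bar f\cdot U\subset EA$. If $\bar f\ne0$, then $\dim(\bar f\cdot U)\ge N$, which is impossible. Thus $I(Z)\subset I(Y)$, that is, $Y\subset Z$.

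**Length and support.** In either part, suppose that $s=1$ and $m\ge d+2$. Let $\Lambda=\mathbb P^1$ and $I=I_\Lambda$. The ideal $I$ contains the nondegenerate subspace $U$. So Proposition 4 gives
$$r=2|Z\cap\Lambda|+\rho\ge2m+\dim U.$$
By (5), equality holds. In (i) this says $\operatorname{cr}F=m(N+2)$.

Equality also gives $Z\cap\Lambda=Y$ and $I=U\oplus I^\perp$. For $u\in U$, the element $u^2\in I$ is orthogonal to $I^\perp$, and it is orthogonal to $U$ by (6). So $u^2\in I^\perp$, and $u^3=0$. Hence $Z$ is supported on $\Lambda$ and has the same support as $Y$. ∎

## 7. A correction for irredundant schemes

In [BOT, §5.3] the bound $2d+1$ is stated for all irredundant schemes. In that generality the correct bound is $d+2$.

Indeed, by Lemma 2, a scheme of length at most $d+2$ that is not $d$-regular has length exactly $d+2$ and lies on a line. Any subscheme of length $d+1$ has the same ideal in degree $d$. So the scheme is not irredundant for any form of degree $d$.

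On the other hand, embed $Z=\operatorname{Spec}\Bbbk[t]/(t^{d+3})$ in $\mathbb P^2$ by $(x_0,x_1,x_2)=(1,t,t^{d+2})$. Then $V^d=\langle1,t,\dots,t^d,t^{d+2}\rangle$, so $Z$ is not $d$-regular. The coefficient of $t^{d+2}$ represents a nonzero multiple of $X_0^{d-1}X_2$, where $X_i$ is dual to $x_i$. Every proper subscheme of $Z$ lies on the line $x_2=0$, so it is not apolar to this form. Thus $Z$ is irredundant, and its length $d+3$ is at most $2d+1$ for $d\ge2$.

The proofs in this paper do not use any result of [BOT].
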